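\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hnull}{\mathcal{H}_0}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Exact knockoffs from one trajectory: Controlled variable selection for time series with feedback and unknown dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An economist has monthly records of inflation and of many other indicators, and wants to know which indicators carry information about future inflation that the others do not. Chi et al.\ \cite{chi} study such a question for the United States, with the aim of controlling the false discovery rate (FDR) \cite{bh}. The data present two difficulties. First, there is a single trajectory, its observations are dependent, and its law is unknown. Second, the indicators react to the outcome. Interest rates, for example, respond to past inflation, so a series can be strongly associated with inflation without having any effect on it.

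The same difficulties arise in neural recordings, in patient monitoring, and in experiments whose design is updated as outcomes arrive. For independent observations from a known covariate distribution, model-X knockoffs \cite{candes} control the FDR in finite samples, for any response model and any measure of variable importance. The existing extensions to time series give up the finite-sample guarantee: their bounds contain remainder terms that vanish only asymptotically, under mixing conditions \cite{chi,ma}. This article shows that the exact guarantee can be kept, even when the covariates follow a vector autoregression with unknown parameters and receive feedback from the response. We also identify the effects that exact knockoffs cannot see in this setting.

\subsection{Problem setting}

We observe covariates $X_t\in\R^p$ and a response $Y_t$ at times $t=1,\dots,T$. Values at times $t\le0$ are fixed and known. We write $X$ for the $T\times p$ matrix with rows $X_t$, and $X^j$ for its $j$-th column, the whole $j$-th series. Given the past, the data are generated in the order
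\begin{equation}\label{eq:order}
X_t\sim\pi_t(\cdot\mid X_{<t},Y_{<t}),\qquad Y_t\sim f_t(\cdot\mid X_{\le t},Y_{<t}).
\end{equation}
We call $\pi=(\pi_t)$ the \emph{dynamics} and $f=(f_t)$ the \emph{response mechanism}. Each $\pi_t$ is a Lebesgue density. Each $f_t$ is a density with respect to a fixed $\sigma$-finite measure $\nu$ on a standard Borel space, so the response may be continuous, discrete or multivariate. There is \emph{feedback} when $\pi_t$ depends on $Y_{<t}$. We test the hypotheses of Granger non-causality \cite{granger}
\begin{equation}\label{eq:null}
H_{0j}:\quad\text{none of }f_1,\dots,f_T\text{ depends on the series }X^j,
\end{equation}
and write $\hnull$ for the set of true nulls.

For FDR control, nothing is assumed about the response mechanism. It may be nonlinear, change over time, and have unlimited memory. For the dynamics we consider two situations. In a designed experiment $\pi$ is known. In an observational study we assume a vector autoregression (VAR) of order $d\ge1$,
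\begin{equation}\label{eq:var}
X_t=\sum_{a=1}^dA_aX_{t-a}+Bu_t+\varepsilon_t,\qquad \varepsilon_t\mid X_{<t},Y_{<t}\sim\N(0,\Sigma).
\end{equation}
Here $u_t\in\R^m$ is a known function of $t$ and $Y_{<t}$, which may contain an intercept, trends and nonlinear features of past responses. The matrices $A_1,\dots,A_d$, $B$ and $\Sigma\succ0$ are unknown and unrestricted. In particular, unit roots and explosive roots are allowed.

\subsection{Prior work}

Knockoffs were introduced for the fixed-design linear model in \cite{bc} and for arbitrary responses in \cite{candes}. Chi et al.\ \cite{chi} began the theory for time series. They generate knockoffs row by row, run the filter on subsamples of widely spaced times, and combine the results through e-values. Their FDR bound involves the distance between each subsample and an independent sample, and the error in the covariate model. It yields asymptotic control for stationary $\beta$-mixing processes. Ma et al.\ \cite{ma} use a similar subsampling scheme in reinforcement learning. Both papers allow non-Gaussian covariates, and their nulls concern coordinates of a single row, whereas \eqref{eq:null} concerns whole series. Outside the knockoff framework, \cite{uy} gives asymptotic FDR control in sparse stationary linear VARs, and \cite{ss} gives an asymptotic nonparametric test of Granger non-causality.

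Exact results are available for single hypotheses. Ogawara \cite{ogawara} and Hannan \cite{hannan} obtained exact tests in Gaussian autoregressions by conditioning on regularly spaced observations, which turns the remaining ones into an ordinary regression; see also \cite{besag,dt}. Nair and Janson \cite{nj} obtain exact randomization tests under a known adaptive design, using the product of the assignment probabilities as a weight. Such tests can be combined through the correction of \cite{by}, at the cost of a factor $\log p$ in the level. We use both the conditioning device and the product of assignment probabilities.

We also rely on two ideas from the knockoff literature. Huang and Janson \cite{hj} construct exact knockoffs for independent Gaussian rows with unknown mean and covariance, and block variables to handle graphical models. They note that the filter itself does not need independent rows, but their knockoffs must be generated independently of the response. Zhao et al.\ \cite{zhao}, building on \cite{bcs}, show for selected samples that knockoffs may depend on the response: it suffices that they be exchangeable under a working law whose null conditionals, given the response, are correct. We know of no earlier knockoff construction that is exact for one trajectory with feedback, or with unknown serial dependence.

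\subsection{Summary of contribution and paper outline}

Section~\ref{sec:methods} characterizes the knockoff samplers that are exact under feedback (Theorem~\ref{thm:iff}). It then constructs one that is exact for every model \eqref{eq:var} (Theorem~\ref{thm:main}). The FDR is controlled at the nominal level with no remainder, no stationarity or mixing condition, and no estimation error. For $d=1$ the construction needs $T\ge8p+4m$.

Section~\ref{sec:impl} shows that, without feedback, ignorance of the dynamics has no asymptotic cost in the separation between series and knockoffs. It also removes the restriction on $p$ when a sparse interaction graph is known.

Section~\ref{sec:power} studies power. In linear Gaussian systems, effects at lags of at least $d$ are detected at the optimal rate (Theorem~\ref{thm:power}). The two restrictions of our method are shared by \emph{every} exact sampler (Theorem~\ref{thm:limits}): $T$ must be at least of order $p$, and under unknown linear feedback a linear response with only shorter lags is invisible. Proofs are in Appendix~\ref{app:proofs}.

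\section{Methods}\label{sec:methods}

\subsection{The knockoff filter with dependent observations}

A \emph{sampler} is a Markov kernel that takes $(X,Y)$ and returns a $T\times p$ matrix $\tilde X$. Let $(X,\tilde X)_{\mathrm{swap}(j)}$ be the result of exchanging the series $X^j$ and $\tilde X^j$. The filter computes statistics $W_j=W_j(X,\tilde X,Y)$ with the \emph{flip-sign property}: swapping series $j$ changes the sign of $W_j$ and leaves the other statistics unchanged. At level $q\in(0,1)$ it selects $\{j:W_j\ge\tau\}$, where
\begin{equation}\label{eq:tau}
\tau=\min\Big\{t\in\{|W_1|,\dots,|W_p|\}\setminus\{0\}:\ 1+\#\{j:W_j\le-t\}\le q\,\#\{j:W_j\ge t\}\Big\}
\end{equation}
and $\min\emptyset=\infty$. Its guarantee is the following known result; see \cite[Section~3]{candes} and \cite[Section~2.1]{hj}.

\begin{lemma}\label{lem:filter}
Suppose that $W$ has the flip-sign property and that
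\begin{equation}\label{eq:swap}
\big((X,\tilde X)_{\mathrm{swap}(j)},Y\big)\eqd\big((X,\tilde X),Y\big)
\end{equation}
for every $j$ in a fixed set $J$. Then the expected proportion of selections that lie in $J$ is at most $q$, with $0/0=0$. In particular, the FDR is at most $q$ if $J=\hnull$, and the probability of making any selection is at most $q$ if $J=\{1,\dots,p\}$.
\end{lemma}

We call a sampler \emph{exact} for a family of dynamics if \eqref{eq:swap} holds for all $j\in\hnull$, under every member of the family and every response mechanism.

With feedback, reproducing the law of $X$ does not make a sampler exact. Let the $Y_t$ be standard normal and independent of $(X_{\le t},Y_{<t})$, so that all series are null. Let $X_t=bY_{t-1}+\varepsilon_t$ with $\Sigma=I$. For $t\ge2$ the rows of $X$ are i.i.d.\ $\N(0,\Gamma)$, where $\Gamma=I+bb^\top$. The usual Gaussian knockoffs satisfy $\E[X_t-\tilde X_t\mid X,Y]=\diag(s)\Gamma^{-1}X_t$ for a positive vector $s$. Hence
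\[
\E\big[(X_t-\tilde X_t)Y_{t-1}\big]=\frac{\diag(s)\,b}{1+\|b\|^2},
\]
whereas \eqref{eq:swap} requires this expectation to vanish.

\subsection{Valid knockoffs under feedback}

For a response sequence $y$, define
\begin{equation}\label{eq:Q}
Q_y(x)=\prod_{t=1}^T\pi_t(x_t\mid x_{<t},y_{<t}).
\end{equation}
This is a probability density in $x$: the law that the covariates would have if the response were forced to equal $y$. Information theorists call it the causally conditioned law \cite{kramer}. In general it differs from both the marginal law of $X$ and the conditional law of $X$ given $Y=y$. The conditional law is proportional to $Q_y(x)\prod_tf_t(y_t\mid x_{\le t},y_{<t})$. The second factor is unknown, but it involves no null series.

\begin{theorem}\label{thm:iff}
A sampler is exact for the dynamics $\pi$ if and only if the following holds for $\nu^T$-almost every $y$: when $X\sim Q_y$ and $\tilde X$ is drawn by the sampler from $(X,y)$,
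\begin{equation}\label{eq:exQ}
(X,\tilde X)_{\mathrm{swap}(j)}\eqd(X,\tilde X)\qquad\text{for all }j=1,\dots,p.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:iff}. Sufficiency uses the cancellation argument of \cite{bcs,zhao}, applied to whole trajectories. When the dynamics are known, the theorem gives exact knockoffs for any $p$ and $T$ in two useful cases.

\begin{enumerate}[a)]
\item Suppose that $\pi_t$ depends on $X_{<t}$ only through the last $d$ rows, and on $Y_{<t}$ in any way. Choose times more than $d$ apart, and keep all other rows fixed. Under $Q_y$ the chosen rows are then independent, and row $t$ has density proportional to $\prod_{t'=t}^{\min(t+d,T)}\pi_{t'}$. Any exact sampler for a single vector, such as that of \cite{bates}, can be applied to each of them.
\item Suppose that \eqref{eq:var} holds with known parameters. Then $Q_y$ is a Gaussian law on $\R^{Tp}$, with mean $\mu_y$ and precision $\Theta$ satisfying $\|\Theta\|\le(1+\sum_a\|A_a\|)^2\|\Sigma^{-1}\|$. For $0<s\le1/\|\Theta\|$, draw $D\sim\N\big(s\Theta(X-\mu_y),\,sI-s^2\Theta\big)$ and set $\tilde X=X-2D$. Under $Q_y$ we have $D\sim\N(0,sI)$, independently of $X-D$, which gives \eqref{eq:exQ}.
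\end{enumerate}

\subsection{Constructing knockoffs when the dynamics are unknown}\label{sec:construct}

We now need a single sampler that satisfies \eqref{eq:exQ} for all parameters in \eqref{eq:var}. We first record a construction for multivariate regression. It is the Gaussian construction of \cite{hj}, with regressors added and with columns grouped as in \cite{db}.

Let $Z$ be an $n\times p'$ matrix whose columns are partitioned into groups. Let $V$ be an $n\times v$ matrix, with $n\ge v+2p'$. Write $R$ for the residual of $Z$ after projection on the column space $\col(V)$, and let $G=R^\top R$. A matrix $S$ is \emph{admissible} if it is block diagonal with respect to the groups and $0\preceq S\preceq G$. Choose an admissible $S$ as a function of $G$. Draw $U$ uniformly among the $n\times p'$ matrices with orthonormal columns orthogonal to those of $V$ and $R$. Set
\begin{equation}\label{eq:D}
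D=RG^{-1}S+U(S-SG^{-1}S)^{1/2},\qquad \tilde Z=Z-2D.
\end{equation}

\begin{lemma}\label{lem:reg}
Let $V$ be fixed. Suppose that the rows of $Z$ are independent Gaussian vectors with a common nonsingular covariance, and that the columns of $\E Z$ lie in $\col(V)$. Then swapping any group between $Z$ and $\tilde Z$ preserves the law of $(Z,\tilde Z)$. Moreover,
\begin{equation}\label{eq:gram}
D^\top V=0,\qquad D^\top Z=D^\top D=S.
\end{equation}
\end{lemma}

A short proof is in Appendix~\ref{app:reg}. Our sampler for time series has three steps.

\begin{enumerate}[a)]
\item Fix $n$ disjoint blocks $I_1,\dots,I_n$, each made of $k$ consecutive times in $\{1,\dots,T\}$. The $d$ times following each block must lie in $\{1,\dots,T\}$ and belong to no block.
\item Let row $i$ of $Z$ list $(X_t)_{t\in I_i}$, so that $p'=kp$, and group the $k$ columns that come from the same series. Let row $i$ of $V$ list $X_t$ at the $d$ times before and the $d$ times after $I_i$, together with $u_t$ at the times in $I_i$ and the $d$ times after it. Repeated columns may be dropped. Further columns may be added if they are functions of $Y$ and of the rows of $X$ outside the blocks.
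\item Compute $\tilde Z$ from \eqref{eq:D}. Let $\tilde X$ equal $\tilde Z$ on the blocks and $X$ elsewhere.
\end{enumerate}

The \emph{periodic design} starts a block at time $1$ and then every $k+d$ steps, with $n=\lfloor T/(k+d)\rfloor$. It has $v\le2dp+(k+d)m$.

\begin{theorem}\label{thm:main}
If $n\ge v+2kp$, this sampler is exact for the family \eqref{eq:var}. Consequently, for all parameters $(A_1,\dots,A_d,B,\Sigma)$, every response mechanism and every flip-sign statistic, the filter \eqref{eq:tau} has FDR at most $q$. For the periodic design it suffices that
\[
T\ge(k+d)^2(2p+m).
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. The statistics may use the whole of $(X,\tilde X,Y)$, including the rows that were not changed. For example, one may fit a lasso or a random forest to several lags of every series and knockoff, and compare the total importance of $X^j$ with that of $\tilde X^j$.

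\section{Implementation strategies}\label{sec:impl}

Given $S$, the sampler costs $O\big(n(v+kp)^2\big)$ operations. Three practical questions remain: how to choose $k$ and $S$, what to do when $p$ exceeds $T$, and what happens when \eqref{eq:var} is only approximately true.

\subsection{Choosing the blocks and the separation}

By \eqref{eq:gram}, the \emph{separation} $\frac14\|X^j-\tilde X^j\|^2$ equals the trace of the $j$-th block of $S$. It measures the information available for distinguishing a series from its knockoff. Suppose, for instance, that $u_t=1$ and $Y_t=\beta^\top X_t+\sigma e_t$ with standard normal noise, and that no columns are added to $V$. Put $D^j=(X^j-\tilde X^j)/2$. Given $(X,\tilde X)$, the statistics $\langle D^j,Y\rangle/\|D^j\|$ are independent $\N(\beta^j\|D^j\|,\sigma^2)$ variables.

A simple choice is $S=\frac12\lambda_{\min}(G)I$. One may also maximize any criterion over the admissible set, which depends on $G$ alone. With feedback we recommend $k=1$, because longer blocks put more response values into $V$. Without feedback, long blocks do as well as knowledge of the dynamics. Define
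\[
A(\omega)=I-\sum_{a=1}^dA_ae^{-\mathrm{i}a\omega},\qquad\Theta(\omega)=A(\omega)^*\Sigma^{-1}A(\omega).
\]

\begin{proposition}\label{prop:sep}
Let $u_t=1$. Use the periodic design with $v=2dp+1$, and put $N=n-v$. Let $s_1,\dots,s_p$ be nonnegative even trigonometric polynomials of degree at most $r<k$, with averages $\bar s_j$, such that
\begin{equation}\label{eq:spec}
\diag(s(\omega))^{1/2}\,\Theta(\omega)\,\diag(s(\omega))^{1/2}\preceq I\qquad\text{for all }\omega.
\end{equation}
Let $\eta\in(0,1)$ and $kp\le\eta^2N/4$. With probability at least $1-e^{-\eta^2N/8}$, there is an admissible $S$ that gives every series $j$ the separation $(1-\eta)^2N(k-r)\bar s_j$.
\end{proposition}

The proof is in Appendix~\ref{app:sep}. To interpret the result, suppose that $X$ is stationary, so that its spectral density is $\Theta(\omega)^{-1}$. Take any jointly stationary Gaussian knockoff built from the true parameters. By swap invariance, the series $D^j$ are uncorrelated with one another and with $(X+\tilde X)/2$. Their spectral densities $s_j$ therefore satisfy \eqref{eq:spec}, and the expected separations are $T\bar s_j$. For fixed $d$ and $r$, Proposition~\ref{prop:sep} attains $(1-o(1))T\bar s_j$ whenever $k\to\infty$ and $k^2p=o(T)$.

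\subsection{More series than time points}

Suppose that a known graph on the series has maximum degree $\Delta$, and that $\log Q_y(x)$ contains no product $x_t^jx_{t'}^{j'}$ for distinct non-adjacent $j,j'$. This holds, for example, when $\Sigma$ is diagonal and any two series appearing in the same equation of \eqref{eq:var} are adjacent. The graph can then be used for blocking, as in \cite{hj}.

\begin{proposition}\label{prop:graph}
Let $v=2d+(2d+1)\Delta+(d+1)m$. If $T\ge(d+1)(\Delta+1)(v+2)$, there is an exact sampler for this subfamily of \eqref{eq:var} with $\tilde X^j\ne X^j$ almost surely for every $j$, whatever the value of $p$.
\end{proposition}

The construction and its proof are in Appendix~\ref{app:graph}.

\subsection{Misspecified dynamics}

Let $\pi$ be the true dynamics and let $\pi'$ be any member of \eqref{eq:var}. Combine each with the true response mechanism. By the chain rule, the Kullback--Leibler divergence between the two laws of $(X,Y)$ is $\sum_t\E\,\mathrm{KL}(\pi_t\|\pi_t')$. The false discovery proportion lies in $[0,1]$, so Theorem~\ref{thm:main} and Pinsker's inequality give
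\[
\mathrm{FDR}\le q+\inf_{\pi'}\Big(\tfrac12\sum_{t=1}^T\E\,\mathrm{KL}(\pi_t\|\pi_t')\Big)^{1/2}.
\]
Only the error of the best approximating VAR appears. There is no term for estimating it.

\section{Power and its limits}\label{sec:power}

To study power, we take the linear response
\begin{equation}\label{eq:lin}
Y_t=c+\sum_{a=0}^h\beta_a^\top X_{t-a}+\sum_{a=1}^h\phi_aY_{t-a}+\sigma e_t,
\end{equation}
where $e_t$ is standard normal and independent of $(X_{\le t},Y_{<t})$. Padding with zeros, we assume $h\ge d$. We say that there is \emph{linear feedback} if $u_t=(1,Y_{t-1},\dots,Y_{t-d})$, and then write $b_a\in\R^p$ for the coefficient of $Y_{t-a}$ in \eqref{eq:var}. If instead $u_t=1$, we set $b_a=0$.

\subsection{Effects that can be detected}

Choose a lag $\ell$ of interest, with $d\le\ell\le h$ under linear feedback and $0\le\ell\le h$ if $u_t=1$. Define
\[
\gamma=\beta_\ell-\sum_{a=1}^{h-\ell}\phi_a\beta_{\ell+a}.
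\]
If series $j$ has no effect at lags beyond $\ell$, then $\gamma^j=\beta_\ell^j$.

Cut time into $n=\lfloor T/(3h+1)\rfloor$ consecutive windows $\{t_i-h,\dots,t_i+2h\}$, and use the blocks $I_i=\{t_i\}$. Let row $i$ of $V$ consist of the constant $1$ and all entries of $X$ and $Y$ in window $i$, except $X_{t_i}$ and $Y_{t_i+\ell}$. Thus $v=3h(p+1)+1$. The restriction on $\ell$ ensures that $V$ contains the columns required in Section~\ref{sec:construct}. Take $S=\frac12\lambda_{\min}(G)I$. Regress $(Y_{t_i+\ell})_{i\le n}$ on $[V,Z,\tilde Z]$ by least squares, let $\hat\theta$ and $\tilde\theta$ be the coefficients of $Z$ and $\tilde Z$, and set $W_j=|\hat\theta^j|-|\tilde\theta^j|$. These statistics have the flip-sign property.

The signal strength required depends on the parameters only through $\kappa=\sigma^4\Lambda_{yy}\|\Lambda_{xx}\|$, where
\begin{equation}\label{eq:Lambda}
\Lambda_{xx}=\Sigma^{-1}+\sum_{a=1}^dA_a^\top\Sigma^{-1}A_a+\frac1{\sigma^2}\sum_{a=0}^h\beta_a\beta_a^\top,\qquad
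\Lambda_{yy}=\frac{1+\sum_{a=1}^h\phi_a^2}{\sigma^2}+\sum_{a=1}^db_a^\top\Sigma^{-1}b_a.
\end{equation}

\begin{theorem}\label{thm:power}
Assume \eqref{eq:var} and \eqref{eq:lin}. Let $n\ge\max(2v,32p)$ and $\epsilon\in(0,1)$. Suppose that a set $J_1$ of $p_1\ge2/q$ series satisfies
\begin{equation}\label{eq:signal}
(\gamma^j)^2\ge\frac{144\,\kappa}{n}\log\frac{16p}{q\epsilon^2p_1}\qquad\text{for all }j\in J_1.
\end{equation}
Then, with probability at least $1-\epsilon-e^{-n/64}$, the filter selects at least $(1-\epsilon)p_1$ series of $J_1$.
\end{theorem}

The proof is in Appendix~\ref{app:power}. The theorem needs neither sparsity nor stability, and $\kappa$ stays bounded as a root approaches or crosses the unit circle. For fixed $h,q,\epsilon$ and bounded $\kappa$, the threshold for $|\gamma^j|$ has order $\sqrt{\log(ep/p_1)/T}$. This is the optimal order for independent Gaussian estimates with standard error $T^{-1/2}$ \cite{ac}. When $p_1$ is proportional to $p$, the threshold is of order $T^{-1/2}$, with no logarithmic factor.

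\subsection{Effects that no exact knockoff can detect}

Our method needs $T$ to be at least of order $p$, and under linear feedback it requires $\ell\ge d$. Neither restriction is an artifact of the construction. Let
\[
\xi_t=(X_t,X_{t-1},\dots,X_{t-d},u_t),\qquad\mathcal S(X,Y)=\sum_{t=1}^T\xi_t\xi_t^\top.
\]

\begin{theorem}\label{thm:limits}
Consider any sampler that is exact for the whole family \eqref{eq:var}, and data whose dynamics belong to this family.
\begin{enumerate}[a)]
\item Almost surely, $\mathcal S(X,Y)$ is unchanged when any set of series is replaced by their knockoffs.
\item If $T\le(2d+1)(p-1)$, then $\tilde X=X$ almost surely.
\item Suppose that there is linear feedback and that \eqref{eq:lin} holds with $h=d$. Then \eqref{eq:swap} holds for every $j$ with $\beta_d^j=0$. In particular, if $\beta_d=0$, the filter makes a selection with probability at most $q$, whatever $T$, the statistics $W$, and $\beta_0,\dots,\beta_{d-1}$ may be.
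\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limits}. For $d=1$, exact knockoffs are thus trivial when $T\le3p-3$, and nontrivial ones exist when $T\ge8p+4m$.

When $h=d$, Theorems~\ref{thm:power} and~\ref{thm:limits} give a dichotomy for systems with unknown linear feedback. Series with $\beta_d^j\ne0$ are detected at the rate \eqref{eq:signal}. Series with $\beta_d^j=0$ cannot be distinguished from their knockoffs by any exact sampler. For example, let $d=1$. An effect of $X_{t-1}$ on $Y_t$ is visible. An effect of $X_t$ on $Y_t$ alone is not, because the sum $\sum_tX_tY_t$ that reveals it must be preserved in order to protect against an unknown effect of $Y_t$ on $X_{t+1}$.

\section{Discussion}

The finite-sample guarantee of model-X knockoffs requires neither independent observations nor a fully known covariate law. Under feedback, a sampler is exact precisely when it is exchangeable under the causally conditioned law \eqref{eq:Q}. For Gaussian vector autoregressions, this can be achieved from one trajectory without knowing any parameter. The results are theoretical, and we have not compared the method numerically with subsampling.

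Several questions remain. Our treatment of unknown dynamics uses Gaussian innovations and linearity in the lagged covariates. Our hypotheses concern whole series, so we do not select individual lags, nor lags of the response itself. The sample size in Theorem~\ref{thm:main} is optimal in $p$ for fixed $d$ and $m$, but it grows like $d^2p$, while the lower bound grows like $dp$. Finally, Theorem~\ref{thm:limits} is a statement about knockoffs. It does not rule out other finite-sample procedures for short lags under unknown feedback, but it shows that they cannot rest on the exact symmetry \eqref{eq:swap}.

\appendix

\section{Proofs}\label{app:proofs}

We use one standard bound \cite[Theorem~II.13]{ds}. An $N\times p'$ matrix of independent standard normal entries, with $N\ge p'$, has smallest singular value at least $\sqrt N-\sqrt{p'}-z$ with probability at least $1-e^{-z^2/2}$. Taking $z=\eta\sqrt N/2$ gives the following. If $G$ is a $p'\times p'$ Wishart matrix with scale $\Omega$ and at least $N$ degrees of freedom, $\eta\in(0,1)$, and $p'\le\eta^2N/4$, then
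\begin{equation}\label{eq:wishart}
\mathbb P\big(G\succeq(1-\eta)^2N\Omega\big)\ge1-e^{-\eta^2N/8}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:iff}}\label{app:iff}

Let $M_y(dx,d\tilde x)$ be the law of $(X,\tilde X)$ when $X\sim Q_y$ and the sampler is run on $(X,y)$. Write $f(y\mid x)=\prod_tf_t(y_t\mid x_{\le t},y_{<t})$. By \eqref{eq:order}, the law of $(X,\tilde X,Y)$ is
\begin{equation}\label{eq:joint}
f(y\mid x)\,M_y(dx,d\tilde x)\,\nu^T(dy).
\end{equation}
Suppose that \eqref{eq:exQ} holds and that $j\in\hnull$. Swapping series $j$ preserves $M_y$ for almost every $y$. It also preserves $f(y\mid x)$, which does not depend on $x^j$. Hence it preserves \eqref{eq:joint}.

Conversely, suppose that the sampler is exact. Let each $Y_t$ be drawn independently of $(X_{\le t},Y_{<t})$ from a strictly positive density, which exists because $\nu$ is $\sigma$-finite. Every series is then null. By \eqref{eq:joint}, $M_y$ is the conditional law of $(X,\tilde X)$ given $Y=y$. Property \eqref{eq:swap} and the uniqueness of conditional laws give \eqref{eq:exQ} for $\nu^T$-almost every $y$. \qed

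\subsection{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

Let $P$ be the projection on $\col(V)$. Let $\mathcal O$ be the compact group of orthogonal $n\times n$ matrices that fix every vector of $\col(V)$. The residual $R=(I-P)Z$ is independent of $PZ$, and $OR\eqd R$ for every $O\in\mathcal O$. The matrix $G$ is almost surely invertible. Also $S-SG^{-1}S\succeq0$, because $S\preceq G$ implies $S^{1/2}G^{-1}S^{1/2}\preceq I$. Since $U^\top V=0$, $U^\top R=0$ and $U^\top U=I$, formula \eqref{eq:D} gives \eqref{eq:gram}.

Put $H=[R,D]$. It is independent of $PZ$. The construction is equivariant under $\mathcal O$, so $OH\eqd H$ for every $O\in\mathcal O$. Let $E$ be the diagonal $0$--$1$ matrix that marks one group. Swapping this group leaves $PZ$ unchanged and replaces $H$ by
\[
H'=[R-2DE,\ D(I-2E)].
\]
It therefore suffices to show that $H'\eqd H$.

Since $S$ is block diagonal, $SE=ES=ESE$. Together with \eqref{eq:gram}, this gives
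\[
H'^\top H'=\begin{pmatrix}G&S\\S&S\end{pmatrix}=H^\top H.
\]
The columns of $H$ and $H'$ are orthogonal to $\col(V)$. Hence $H'=O_0H$ for some $O_0\in\mathcal O$, which depends on $H$. Also $OH'\eqd H'$ for every fixed $O\in\mathcal O$, because $H'$ is $H$ multiplied on the right by a fixed matrix. Now let $O$ be Haar distributed on $\mathcal O$ and independent of $H$. Then
\[
H'\eqd OH'=OO_0H\eqd OH\eqd H.
\]
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix the parameters and $y$. Then $u_1,\dots,u_T$ are constants, and
\begin{equation}\label{eq:quad}
-2\log Q_y(x)=\text{const}+\sum_{t=1}^T\Big\|\Sigma^{-1/2}\Big(x_t-\sum_{a=1}^dA_ax_{t-a}-Bu_t\Big)\Big\|^2.
\end{equation}
Term $t$ involves only the rows $t-d,\dots,t$. Consecutive blocks are separated by at least $d$ times, so each term involves at most one block. It involves $I_i$ only if $t$ lies in $I_i$ or among the $d$ times that follow it.

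Let $z_i$ be row $i$ of $Z$, and let $v_i$ list the entries required in row $i$ of $V$. The $k+d$ terms attached to $I_i$ add up to $\|C_1z_i+C_2v_i\|^2$, where $C_1$ and $C_2$ do not depend on $i$. The matrix $C_1$ has full column rank, since its first $kp$ rows form a block triangular matrix with diagonal blocks $\Sigma^{-1/2}$.

Now let $X\sim Q_y$ and condition on the rows outside the blocks. Then $V$ is fixed, and the rows of $Z$ are independent with
\[
z_i\sim\N\big(-(C_1^\top C_1)^{-1}C_1^\top C_2v_i,\ (C_1^\top C_1)^{-1}\big).
\]
Lemma~\ref{lem:reg} applies. Outside the blocks $\tilde X=X$, so swapping series $j$ is the same as swapping group $j$ of $(Z,\tilde Z)$. This proves \eqref{eq:exQ}, first conditionally and then unconditionally. The sampler uses no parameter, so by Theorem~\ref{thm:iff} it is exact for the whole family. Lemma~\ref{lem:filter} gives the FDR bound.

For the periodic design, $v+2kp\le(k+d)(2p+m)$. This is at most $\lfloor T/(k+d)\rfloor$ when $T\ge(k+d)^2(2p+m)$. \qed

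\subsection{Proof of Proposition~\ref{prop:sep}}\label{app:sep}

Since $u_t=1$, the density $Q_y$ does not depend on $y$ and is the true density of $X$. By Appendix~\ref{app:main}, given the rows outside the blocks, $G$ is Wishart with at least $N$ degrees of freedom and scale $\Theta_k^{-1}$, where $\Theta_k=C_1^\top C_1$. Extend a vector $z\in\R^{kp}$ by zero to a sequence indexed by all integers, and let $\hat z(\omega)=\sum_tz_te^{-\mathrm{i}t\omega}$. Parseval's identity gives
\[
z^\top\Theta_kz=\sum_{t\in\mathbb Z}\Big\|\Sigma^{-1/2}\Big(z_t-\sum_aA_az_{t-a}\Big)\Big\|^2=\frac1{2\pi}\int_{-\pi}^{\pi}\hat z(\omega)^*\Theta(\omega)\hat z(\omega)\,d\omega.
\]

By the Fej\'er--Riesz theorem, $s_j(\omega)=|g_j(e^{-\mathrm{i}\omega})|^2$ for a real polynomial $g_j$ of degree at most $r$. The squares of its coefficients sum to $\bar s_j$. Let $C:\R^{(k-r)p}\to\R^{kp}$ convolve series $j$ with the coefficients of $g_j$. The matrices $\diag(g)$ and $\diag(s)^{1/2}$ differ by a diagonal unitary factor, so \eqref{eq:spec} gives $\diag(g)^*\Theta(\omega)\diag(g)\preceq I$. By Parseval's identity, $C^\top\Theta_kC\preceq I$. Equivalently, $CC^\top\preceq\Theta_k^{-1}$.

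The matrix $CC^\top$ is block diagonal with respect to the series, and its $j$-th block has trace $(k-r)\bar s_j$. By \eqref{eq:wishart}, $S=(1-\eta)^2NCC^\top$ is admissible with the stated probability. \qed

\subsection{Proof of Proposition~\ref{prop:graph}}\label{app:graph}

Color the graph properly with $\Delta+1$ colors. Take the periodic design with $k=1$, and assign its times cyclically to the colors. Each color receives at least $v+2$ times. Call an entry $X_t^j$ \emph{active} if $t$ is assigned to the color of $j$.

Fix $y$, let $X\sim Q_y$, and condition on the inactive entries. Two distinct active entries either are more than $d$ steps apart, or occur at the same time in non-adjacent series. In both cases \eqref{eq:quad} contains no product of the two. The active entries are therefore conditionally independent and Gaussian.

For a given $j$, the active entries $X_t^j$ have a common variance. Their means are a common linear function of the following $v$ or fewer quantities:
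\[
X^j_{t+a}\ \ (0<|a|\le d),\qquad X^{j'}_{t+a}\ \ (|a|\le d,\ j'\text{ adjacent to }j),\qquad u_t,\dots,u_{t+d}.
\]
None of these is active. Apply Lemma~\ref{lem:reg} to the active entries of each series, with $p'=1$, these regressors, $S=G/2$, and independent randomization. Leave the inactive entries unchanged. The resulting pairs are conditionally independent across series, and each pair is exchangeable. So \eqref{eq:exQ} holds, and Theorem~\ref{thm:iff} applies. Each separation equals $G/2$, which is almost surely positive. \qed

\subsection{Proof of Theorem~\ref{thm:power}}\label{app:power}

\paragraph{Reduction to a fixed design.}
Up to a constant, the joint log-density of $(X,Y)$ is $-\frac12\sum_t(\varepsilon_t^\top\Sigma^{-1}\varepsilon_t+e_t^2)$, where $\varepsilon_t$ and $e_t$ are the residuals in \eqref{eq:var} and \eqref{eq:lin}. A residual involving $X_{t_i}$ or $Y_{t_i+\ell}$ has its time index in $\{t_i,\dots,t_i+2h\}$, so it involves only variables in window $i$. Condition on all variables other than the pairs $(X_{t_i},Y_{t_i+\ell})$, $i\le n$. These pairs are then independent Gaussian vectors. Their means are a common linear function of the rows of $V$, and they have a common precision matrix.

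The diagonal blocks of this precision matrix are \eqref{eq:Lambda}. To find the off-diagonal block, note that no $\varepsilon_t$ involves both members of a pair. Indeed, $X_{t_i}$ appears only for $t\le t_i+d$, while $Y_{t_i+\ell}$ appears only under feedback and for $t>t_i+\ell\ge t_i+d$. The residual $e_{t_i+\ell}$ contributes $-\beta_\ell/\sigma^2$. For $1\le a\le h-\ell$, the residual $e_{t_i+\ell+a}$ contributes $\phi_a\beta_{\ell+a}/\sigma^2$. The off-diagonal block is therefore $-\gamma/\sigma^2$.

This has two consequences. First, given $V$, the rows of $Z$ are independent with a common covariance $\Omega\succeq\Lambda_{xx}^{-1}$. So $G$ is Wishart with scale $\Omega$ and $n-\rank V\ge n/2$ degrees of freedom. Apply \eqref{eq:wishart} with $N=n-\rank V$ and $\eta=1/2$, which is allowed because $N\ge16p$. With probability at least $1-e^{-n/64}$,
\begin{equation}\label{eq:s}
s:=\tfrac12\lambda_{\min}(G)\ge\frac{n}{16\|\Lambda_{xx}\|}.
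\end{equation}
Second, given $(V,Z)$, the vector $(Y_{t_i+\ell})_{i\le n}$ follows a Gaussian linear model on $[V,Z]$. Its noise variance is $1/\Lambda_{yy}$, and the coefficient of $Z$ is
\[
\theta=\frac{\gamma}{\sigma^2\Lambda_{yy}}.
\]
The matrix $D$ is a function of $(V,Z)$ and independent randomization, so the same model holds given $(V,Z,D)$. From now on we condition on $(V,Z,D)$ and assume \eqref{eq:s}.

\paragraph{The coefficients.}
Write $Z=M+D$ and $\tilde Z=M-D$. By \eqref{eq:gram}, $D$ is orthogonal to $V$ and to $M$, and $D^\top D=sI$. The residual of $M$ on $V$ has Gram matrix $G-sI\succeq sI$. The least squares coefficients of $M$ and $D$ are $\hat\theta+\tilde\theta$ and $\hat\theta-\tilde\theta$. They are independent Gaussian vectors with mean $\theta$ and covariance at most $(s\Lambda_{yy})^{-1}I$. Hence $\hat\theta^j-\theta^j$ and $\tilde\theta^j$ are centered Gaussian variables with variance at most $(2s\Lambda_{yy})^{-1}$.

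Let $\rho=\min_{j\in J_1}|\theta^j|$. Call $j\in\{1,\dots,p\}$ \emph{bad} if $|\hat\theta^j-\theta^j|\ge\rho/3$ or $|\tilde\theta^j|\ge\rho/3$. By the Gaussian tail bound, \eqref{eq:s} and \eqref{eq:signal}, each $j$ is bad with probability at most
\[
4\exp\Big(-\frac{\rho^2s\Lambda_{yy}}9\Big)\le4\exp\Big(-\frac{n\min_{j\in J_1}(\gamma^j)^2}{144\,\kappa}\Big)\le\frac{q\epsilon^2p_1}{4p}.
\]
By Markov's inequality, with probability at least $1-\epsilon$ there are at most $q\epsilon p_1/4$ bad indices.

\paragraph{The threshold.}
Work on this event. An index that is not bad has $W_j>-\rho/3$, and it has $W_j>\rho/3$ if it lies in $J_1$. Let $t^*>\rho/3$ be the smallest $W_j$ among the indices of $J_1$ that are not bad. Since $p_1\ge2/q$,
\[
1+\#\{j:W_j\le-t^*\}\le\frac{qp_1}2+\frac{qp_1}4\le q\Big(1-\frac{q\epsilon}4\Big)p_1\le q\,\#\{j:W_j\ge t^*\}.
\]
So $\tau\le t^*$, and every index of $J_1$ that is not bad is selected. There are at least $(1-\epsilon)p_1$ of them. \qed

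\subsection{Proof of Theorem~\ref{thm:limits}}\label{app:limits}

\paragraph{Part a).}
Write $\vartheta=(F,\Sigma)$ for the parameter, where $F=[A_1,\dots,A_d,B]$. Let $Q_{\vartheta,y}$ and $M_{\vartheta,y}$ be the corresponding laws from \eqref{eq:Q} and Appendix~\ref{app:iff}. Fix a countable dense set of parameters, and an element $\vartheta_0$ of it. By Theorem~\ref{thm:iff}, for almost every $y$ the measure $M_{\vartheta,y}$ is invariant under all swaps, for every $\vartheta$ in this set. Fix such a $y$.

The sampler does not depend on $\vartheta$, so
\[
\frac{dM_{\vartheta,y}}{dM_{\vartheta_0,y}}(x,\tilde x)=\frac{Q_{\vartheta,y}(x)}{Q_{\vartheta_0,y}(x)}.
\]
When two measures are invariant under an involution, their Radon--Nikodym derivative is invariant almost everywhere. Let $x^{(J)}$ be $x$ with the series in $J$ replaced by those of $\tilde x$. It follows that, for $M_{\vartheta_0,y}$-almost every $(x,\tilde x)$, the quantity
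\[
\log Q_{\vartheta,y}(x^{(J)})-\log Q_{\vartheta,y}(x)=\tfrac12\tr\big(\Sigma^{-1}[I,-F]\,\Psi\,[I,-F]^\top\big),\qquad\Psi=\mathcal S(x,y)-\mathcal S(x^{(J)},y),
\]
takes the same value for all $\vartheta$ in the dense set. By continuity it takes the same value for all $\vartheta$. Rescaling $\Sigma$ shows that this value is zero. Varying $\Sigma$ then gives
\[
\Psi_{00}-F\Psi_{01}^\top-\Psi_{01}F^\top+F\Psi_{11}F^\top=0\qquad\text{for all }F,
\]
where $\Psi$ is partitioned conformably with $[I,-F]$. The terms of degree $0$, $1$ and $2$ in $F$ vanish separately. The first gives $\Psi_{00}=0$. The second, at $F=\Psi_{01}$, gives $\Psi_{01}\Psi_{01}^\top=0$. The third gives $\Psi_{11}=0$. Thus $\Psi=0$.

Since $Q_{\vartheta_0,y}$ is positive everywhere, the law \eqref{eq:joint} is absolutely continuous with respect to $M_{\vartheta_0,y}(dx,d\tilde x)\,\nu^T(dy)$. So $\Psi=0$ almost surely.

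\paragraph{Part b).}
Fix $j$ and put $\delta=X^j-\tilde X^j$, with $\delta_t=0$ for $t\le0$. Apply part a) with $J=\{j\}$. For $j'\ne j$ and $0\le a\le d$,
\[
\sum_{t=1}^T\delta_tX^{j'}_{t-a}=0,\qquad\sum_{t=1}^T\delta_{t-a}X^{j'}_t=0.
\]
With the convention $X_t=0$ for $t>T$, these equations say that $\delta$ is orthogonal to the vectors $(X^{j'}_{t+a})_{t=1}^T$ for $j'\ne j$ and $|a|\le d$. Let $H(X)$ be the matrix with these $(2d+1)(p-1)$ columns. The determinant of $H(X)H(X)^\top$ is a polynomial in the entries of $X$. We show that it is not identically zero.

Since $T\le(2d+1)(p-1)$, we can choose times $t(j')\in\{1,\dots,T\}$, $j'\ne j$, such that every time in $\{1,\dots,T\}$ is within $d$ of one of them. For $1\le t\le T$, set $X^{j'}_t=\lambda$ if $t=t(j')$ and $X^{j'}_t=0$ otherwise. As $\lambda\to\infty$, the fixed initial values become negligible, and $H(X)/\lambda$ converges to a matrix whose columns include every coordinate vector of $\R^T$. So the polynomial is nonzero.

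Since $X$ has a Lebesgue density, $H(X)$ almost surely has rank $T$. Hence $\delta=0$.

\paragraph{Part c).}
Expand the squares in $\log f(y\mid x)$ for the response \eqref{eq:lin} with $h=d$. The result depends on $x$ only through
\[
\sum_tx_{t-a},\qquad\sum_tx_{t-a}x_{t-a'}^\top,\qquad\sum_tx_{t-a}y_{t-a''},\qquad\sum_t\beta_a^\top x_{t-a}\,y_t,
\]
where $0\le a,a'\le d$, $1\le a''\le d$, and all sums run over $1\le t\le T$. The first three kinds of sums are entries of $\mathcal S(x,y)$. For $a\le d-1$,
\[
\sum_tx_{t-a}y_t=\sum_tx_{t-a-1}y_{t-1}-x_{-a}y_0+x_{T-a}y_T,\qquad
x_{T-a}=\sum_tx_{t-a}-\sum_tx_{t-a-1}+x_{-a}.
\]
So sums of the fourth kind with $a\le d-1$ are also determined by $\mathcal S(x,y)$, by $y$ and by the initial values. The one remaining sum, $\sum_t\beta_d^\top x_{t-d}\,y_t$, does not involve series $j$ when $\beta_d^j=0$.

For such a $j$, part a) shows that $f(y\mid x)$ is unchanged by swapping series $j$, almost everywhere with respect to $M_y(dx,d\tilde x)\,\nu^T(dy)$. By Theorem~\ref{thm:iff}, this measure is itself invariant under the swap. Hence so is \eqref{eq:joint}, which proves \eqref{eq:swap}. If $\beta_d=0$, this holds for every $j$, and Lemma~\ref{lem:filter} completes the proof. \qed

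\begin{thebibliography}{99}

\bibitem{ac} E. Arias-Castro and S. Chen. Distribution-free multiple testing. \emph{Electronic Journal of Statistics} 11 (2017).

\bibitem{bc} R. F. Barber and E. J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Annals of Statistics} 43 (2015).

\bibitem{bcs} R. F. Barber, E. J. Cand\`es and R. J. Samworth. Robust inference with knockoffs. \emph{Annals of Statistics} 48 (2020).

\bibitem{bates} S. Bates, E. Cand\`es, L. Janson and W. Wang. Metropolized knockoff sampling. \emph{Journal of the American Statistical Association} 116 (2021).

\bibitem{bh} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society B} 57 (1995).

\bibitem{by} Y. Benjamini and D. Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Annals of Statistics} 29 (2001).

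\bibitem{besag} J. Besag. Spatial interaction and the statistical analysis of lattice systems. \emph{Journal of the Royal Statistical Society B} 36 (1974).

\bibitem{candes} E. Cand\`es, Y. Fan, L. Janson and J. Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{Journal of the Royal Statistical Society B} 80 (2018).

\bibitem{chi} C.-M. Chi, Y. Fan, C.-K. Ing and J. Lv. High-dimensional knockoffs inference for time series data. arXiv:2112.09851.

\bibitem{db} R. Dai and R. F. Barber. The knockoff filter for FDR control in group-sparse and multitask regression. \emph{International Conference on Machine Learning} (2016).

\bibitem{ds} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I (2001).

\bibitem{dt} J.-M. Dufour and O. Torr\`es. Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. \emph{Journal of Econometrics} 99 (2000).

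\bibitem{granger} C. W. J. Granger. Investigating causal relations by econometric models and cross-spectral methods. \emph{Econometrica} 37 (1969).

\bibitem{hannan} E. J. Hannan. Exact tests for serial correlation. \emph{Biometrika} 42 (1955).

\bibitem{hj} D. Huang and L. Janson. Relaxing the assumptions of knockoffs by conditioning. \emph{Annals of Statistics} 48 (2020).

\bibitem{kramer} G. Kramer. \emph{Directed Information for Channels with Feedback}. PhD thesis, ETH Z\"urich (1998).

\bibitem{ma} T. Ma, J. Zhu, H. Cai, Z. Qi, Y. Chen, C. Shi and E. B. Laber. Sequential knockoffs for variable selection in reinforcement learning. arXiv:2303.14281.

\bibitem{nj} Y. Nair and L. Janson. Randomization tests for adaptively collected data. arXiv:2301.05365.

\bibitem{ogawara} M. Ogawara. A note on the test of serial correlation coefficients. \emph{Annals of Mathematical Statistics} 22 (1951).

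\bibitem{ss} J. Shi and R. D. Shah. Conditional independence testing in time series. arXiv:2609.20772.

\bibitem{uy} Y. Uematsu and T. Yamagata. Discovering the network Granger causality in large vector autoregressive models. arXiv:2303.15158.

\bibitem{zhao} Q. Zhao, S. Service, C. E. Bearden, C. Lopez-Jaramillo, N. Freimer and C. Sabatti. Mapping beyond diseases: controlled variable selection for secondary phenotypes using tilted knockoffs. arXiv:2508.18548.

\end{thebibliography}

\end{document}
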